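\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\IC}{\mathbb C}\newcommand{\IH}{\mathbb H}
\newcommand{\IP}{\mathbb P}\newcommand{\IQ}{\mathbb Q}\newcommand{\IZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}\newcommand{\cZ}{\mathcal Z}
\newcommand{\gN}{\mathfrak N}\newcommand{\gz}{\mathfrak z}\newcommand{\gt}{\mathfrak t}
\newcommand{\Si}{\Sigma}\newcommand{\al}{\alpha}
\newcommand{\HH}{\mathrm H}\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title{A nonabelian Hodge space that does not come from a curve}
\author{Claude}
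\date{Autonomous unpublished manuscript}

\begin{abstract}
Boalch asked whether connections on higher dimensional varieties give any
nonabelian Hodge space besides those given by meromorphic connections on
curves. We show that they do. The example is a twelve dimensional component of
a character variety attached to Mitchell's reflection group $G_{34}$. Its
Dolbeault structure is a non-isotrivial integrable system, dual to an elliptic
Calogero--Moser system. The main result says that it is not a meromorphic
Hitchin system for any curve, any connected reductive group and any polar data.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Meromorphic connections on a curve are classified by their Stokes local
systems, whose moduli spaces are the wild character varieties \cite{Btop}.
These varieties carry hyperk\"ahler metrics, and in another complex structure
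they become meromorphic Hitchin systems \cite{BB}. Boalch calls such an object
a \emph{nonabelian Hodge space} \cite[Defn.~7]{Bdyn}. It is a hyperk\"ahler
manifold with Betti, De Rham and Dolbeault algebraic structures, the last being
an algebraic integrable system.

Nonabelian Hodge theory is available in every dimension, but it has been
unclear whether higher dimensions produce any new moduli spaces. Motivated by
Simpson \cite{Scon}, Boalch posed the following problem in
\cite[\S1.6]{Bdyn} and returned to it in \cite[\S13]{Btop}:
\begin{quote}\em
Is there a nonabelian Hodge space which is a component of a moduli space of
connections on a smooth quasi-projective variety, but is not isomorphic to any
space obtained from a curve?
\end{quote}
The purpose of this article is to give such an example. We insist that the
fibres of its integrable system should vary, so as to set aside flat examples
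such as cotangent bundles of abelian varieties and their finite quotients.

The difficulty lies in the second half of the question. One space typically
arises from curves in infinitely many ways, with different ranks, groups and
irregular classes, and all of these have to be excluded together.

\subsection{}
Let $W$ be one of the reflection groups $E_6,E_7,E_8,G_{34}$, acting on
$V=\IC^n$. Let $N=|W|$ and let $d_n$ be the largest degree of $W$, so that
$d_n=12,18,30,42$ respectively. Let $A$ be the quotient of $V$ by a
$W$-invariant lattice, and let $X\subset A/W$ be the smooth quasi-projective
variety of free orbits. Fix a real number $q>0$, $q\ne1$.

Consider the moduli space $\cZ$ of irreducible rank $N$ local systems on $X$
whose monodromy around each component of the branch divisor of $A\to A/W$ is
semisimple, with eigenvalues $q$ and $-q^{-1}$ of equal multiplicity.

\begin{thm}\label{thm:exist}
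The variety $\cZ$ has an irreducible component of dimension $2n$ whose smooth
locus $M_W$ is a hyperk\"ahler manifold. In its Dolbeault structure $M_W$ is an
algebraic integrable system $M_W\to\IC^n$. The generic fibres are dual to those
of the elliptic Calogero--Moser system of $W$, and they are not isotrivial.
\end{thm}

By a \emph{Lax representation} of an integrable system we mean an
identification with a meromorphic Hitchin system on a curve. The curve, the
connected reductive group, its twisting, and the polar data (tame or wild) are
all arbitrary. The identification need only be birational, and only up to
isogeny (Definition \ref{def:lax}).

\begin{thm}\label{thm:main}
If $M_W$ has a Lax representation with group $G$, then $G$ has a simple factor
of exceptional type with Coxeter number at least $d_n$.
\end{thm}

The Coxeter numbers of the exceptional groups are at most $30$. Hence:

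\begin{cor}\label{cor:main}
For $W=G_{34}$ the twelve dimensional nonabelian Hodge space $M_W$ has no Lax
representation. In particular it is not isomorphic to any nonabelian Hodge
space arising from a curve.
\end{cor}

The same conclusions hold for the Calogero--Moser systems themselves (Remark
\ref{rmk:CM}). By the Lefschetz theorem \cite{GM}, $X$ may be replaced by a
general surface section.

\subsection{Summary of main result}
The proof has three parts.

1) The level sets of the Calogero--Moser Hamiltonians are abelian varieties,
finite over $A/W$. Line bundles on them push down to stable logarithmic Higgs
bundles with vanishing Chern classes. Conversely the Hamiltonians are constant
on the spectral variety of any nearby Higgs bundle with the same residues. This
is why a whole component of $\cZ$ is obtained.

2) The base of an integrable system has a natural metric. For $M_W$ there are
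lines in the base on which the disc of radius $R$ has area $O(R^{2/d_n})$. For
a Hitchin system with Coxeter number $h$, the area grows at least like
$R^{2/h}$. This excludes all groups with $h<d_n$.

3) For a classical group the fibres would be Prym varieties of double covers.
Passing to infinity in the base would then give a family of double covers with
constant Prym variety and monodromy group $W$. Castelnuovo's bound allows such
a family at most three moduli, whereas the abelian subgroups of $W$ force at
least four.

\subsection{Further background}

1) The integrable systems used here are due to Etingof, Felder, Ma and Veselov
\cite{EFMV} in the case of complex reflection groups. They live on Etingof's
sheaves of Cherednik algebras \cite{Et}. Etingof and Ma \cite{EM} used elliptic
Dunkl operators to construct $2n$-parameter families of local systems on $X$.
Argyres, Chalykh and L\"u \cite{ACL} propose these systems as Seiberg--Witten
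geometries, and in rank one they identify them with Hitchin systems on the
sphere. The general theory of line bundles on Lagrangian spectral varieties is
due to Donagi and Markman \cite{DM}. Theorem \ref{thm:exist} builds on all
these works. The main novelty here is Theorem \ref{thm:main}.

2) In type $A$ the elliptic Calogero--Moser system is a Hitchin system, by
Krichever's Lax matrix \cite{Kr}. Lax matrices exist for every root system
\cite{DP,BCS}, but in general they only embed the system in a larger one.
Hurtubise and Markman \cite{HM2} obtained a Hitchin description for all root
systems by using a group that is not reductive. Theorem \ref{thm:main} shows
that for $E_6,E_7,E_8$ no classical group can be used instead, whatever the
curve and the poles.

3) Step 2) is a metric form of the physicists' comparison of scaling
dimensions of Coulomb branch operators. Step 3) combines the standard
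infinitesimal study of the Prym map (cf.\ \cite{NO}) with the fixed point
method from the theory of essential dimension \cite{RY}.

\subsection{Generalisations}
The following are not settled here.

1) The manifold $M_W$ contains only irreducible local systems, and its metric
is not claimed to be complete.

2) It is the Dolbeault structure that distinguishes $M_W$ from the spaces
attached to curves. We do not compare the Betti varieties as abstract
varieties.

3) Structure groups are taken to be connected, with arbitrary twists by outer
automorphisms. Finite quotients of Hitchin systems coming from disconnected
groups are not treated.

4) For $W=E_6,E_7,E_8$, Lax representations in the few exceptional groups
permitted by Theorem \ref{thm:main} are not excluded.

\subsection{Layout of the article}
Notation is collected in \S\ref{sn:data}, and \S\ref{sn:lax} recalls what is
needed about Hitchin systems. The space $M_W$ is constructed in
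\S\S\ref{sn:higgs}--\ref{sn:space}. The two obstructions are proved in
\S\ref{sn:area} and \S\ref{sn:prym}, and \S\ref{sn:vary} shows that the fibres
vary. The principal quoted results are stated in Appendix \ref{sn:apx}.

\section{Summary of the data attached to the reflection group}\label{sn:data}

The group $W$ determines the following data; see \cite{LT} for the group
theory.

1) Basic invariants $P=(P_1,\dots,P_n)$ on $V^*$, of degrees
$d_1\le\dots\le d_n$. They identify $V^*/W$ with $B=\IC^n$. The group $\IC^*$
acts on $B$ with weights $d_i$, and we put $|b|=\max|b_i|^{1/d_i}$. The degrees
of $G_{34}$ are $6,12,18,24,30,42$.

2) A non-alternating simple group, and an elementary abelian subgroup
$\Theta\subset W$:
$$
\begin{array}{c|c|c|c|c}
W&n&\text{centre}&\text{simple group}&\Theta\\ \hline
E_6&6&1&\mathrm{PSU}_4(2)&(\IZ/2)^4\\
E_7&7&\IZ/2&\mathrm{Sp}_6(2)&(\IZ/2)^7\\
E_8&8&\IZ/2&\mathrm{P\Omega}_8^+(2)&(\IZ/2)^8\\
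G_{34}&6&\IZ/6&\mathrm{PSU}_4(3)&(\IZ/3)^5
\end{array}
$$
The quotient of $W$ by its centre is almost simple, with the group listed as
its socle. So every non-central normal subgroup of $W$ has this simple group,
of order at least $25920$, as a composition factor. In the real cases $\Theta$
is generated by orthogonal reflections. In the last case it is the diagonal
subgroup of $G(3,3,6)\subset G_{34}$. In each case $\Theta$ has rank at least
four modulo the centre of $W$.

3) The abelian variety $A$. For $G_{34}$ one may use the Coxeter--Todd lattice.
All reflections in $W$ have order two. The components $T\subset A$ of their
fixed loci are the \emph{hypertori}. Write $s_T$ for the reflection fixing $T$,
$x_T$ for a local equation of $T$, and $D$ for the union of the hypertori. Fix
a $W$-equivariant log resolution $\widehat A\to A$ of $D$.

4) A general complete intersection curve $\Si_0\subset A/W$ of very ample
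divisors, and its preimage $\Si_1\subset A$. Both are smooth and connected, and
$\Si_1$ is transverse to $D$. The map $\pi_1(\Si_0\cap X)\to\pi_1(X)$ is
surjective \cite{GM}, and $V^*=\HH^0(A,\Omega^1)$ injects into
$\HH^0(\Si_1,\Omega^1)$.

\section{Integrable systems and Lax representations}\label{sn:lax}

\subsection{Hodge data}
An \emph{algebraic integrable system} is a symplectic variety $(M,\omega)$ with
a map to an affine space $B$, whose generic fibres are Lagrangian abelian
varieties. Over a dense open subset of $B$ it determines

$\bullet$ a variation of Hodge structure $\IH$, with fibres $\HH^1(M_b,\IQ)$;

$\bullet$ an isomorphism $\varphi:TB\to\IH^{1,0}$, obtained by contracting a
lift of a tangent vector with $\omega$.

A polarisation of $\IH$ gives a metric $\|v\|:=\|\varphi(v)\|$ on this open
set. Two polarisations differ by a flat endomorphism, so they give uniformly
equivalent metrics. An isomorphism of varieties between two integrable systems
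matches their generic fibres, since these are complete and the bases are
affine. So isomorphic nonabelian Hodge spaces have isomorphic data
$(B,\IH,\varphi)$, up to birational equivalence.

\subsection{Meromorphic Hitchin systems}
Let $\Si$ be a smooth projective curve with finitely many marked points, and
let $G$ be a connected reductive group with Cartan subalgebra $\gt$. The group
may be twisted by a fixed local system of outer automorphisms. A
\emph{meromorphic Hitchin system} is a symplectic leaf of a moduli space of
meromorphic $G$-Higgs bundles on $\Si$ which is an integrable system for the
Hitchin map. Any parahoric structures and any fixed polar data are allowed at
the marked points. These are the Dolbeault spaces of \cite{Bdyn}.

On a generic fibre $M_b$ the eigenvalues of the Higgs field form a multivalued
$\gt$-valued one-form $\al_b$ on $\Si$. Let $\gz_b\subset\gt$ be the common
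kernel of the roots that vanish identically on $\al_b$; usually $\gz_b=\gt$.
Away from finitely many points $\gz_b$ is a local system with finite monodromy
and a rational structure. Write $\HH^1(\gz_b)$ for the first cohomology of its
direct image on $\Si$. This is the invariant part of the $\gz_b$-valued
cohomology of the normalised cameral cover.

\begin{prop}[Abelianisation]\label{prop:ab}
Over a dense open subset of the base, $\IH\cong\HH^1(\gz_b)$ as variations of
Hodge structure. Up to a constant factor this isomorphism takes $\varphi(v)$ to
the derivative $\partial_v\al_b$, taken at a fixed point of $\Si$.
\end{prop}

This is standard \cite{Fa,DG,HM1,DM}. We recall the argument, to show that it
is insensitive to the data at the marked points.

\begin{proof}
The torus with Lie algebra $\gz_b$ acts by automorphisms of each Higgs bundle
in $M_b$, away from finitely many points. Regluing by its sections around
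general points of $\Si$ leaves the polar data unchanged. So the generalised
Prym group of this torus, with a large enough modulus at the marked and branch
points, acts birationally on $M_b$. As $M_b$ is an abelian variety, it acts by
translations.

The symplectic form is given by Serre duality. So the vector field $X_\eta$ of
an element $\eta$ of the Lie algebra satisfies
\begin{equation}\label{eq:serre}
\omega(v,X_\eta)=\langle\partial_v\al_b,\eta\rangle .
\end{equation}
In particular the Hamiltonian vector fields of the invariant polynomials of the
Higgs field have this form, and the action is transitive. The affine part of
the group acts trivially on an abelian variety. By \eqref{eq:serre} this says
that $\partial_v\al_b$ has no poles on the normalised cameral cover. Finally,
the action translates the eigenline bundles of the Higgs field, so the abelian
quotient acts with finite stabilisers. Thus $M_b$ is isogenous to the Prym
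variety of $\gz_b$, and \eqref{eq:serre} identifies $\varphi$.
\end{proof}

\begin{defn}\label{def:lax}
A \emph{Lax representation} of an integrable system with group $G$ is a
dominant, generically finite rational map from its base to the base of a
meromorphic $G$-Hitchin system, under which the data $(\IH,\varphi)$
correspond.
\end{defn}

\subsection{Reduction to simple groups}\label{ssn:simple}
The variation $\HH^1(\gz_b)$ is a direct sum. There is a constant summand for
the centre of $G$, and one summand for each orbit of simple factors under the
twisting. If $\IH$ is irreducible and not constant, then exactly one summand is
nonzero, and it is not the central one. Passing to the fixed cover of $\Si$ on
which a factor in that orbit is singled out, we may then assume in Proposition
\ref{prop:ab} that $G$ is simple.

For a curve $C$ with an involution $\iota$, write $\HH^1(C)^-$ for the part of
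$\HH^1(C,\IQ)$ on which $\iota=-1$. Curves with involution are smooth and
projective, but may be disconnected.

\begin{lem}\label{lem:classical}
Suppose $G$ is simple of classical type, other than $D_4$. Then over a dense
open subset of the base there is an algebraic family of curves with involution
such that $\HH^1(C_b)^-$ is the sum of $\HH^1(\gz_b)$ and a constant Hodge
structure.
\end{lem}

\begin{proof}
In types $B,C,D$ and $A_1$, let $\Omega$ be the set of nonzero restrictions to
$\gz_b$ of the weights of the standard representation. It consists of a basis
of $\gz_b^*$ and its negative, and the monodromy permutes it. Let $C_b$ be the
corresponding cover of $\Si$, with $\iota=-1$. The anti-invariant part of the
permutation local system is $\gz_b$.

In type $A_r$ with $r\ge2$, let $\Omega$ be the product of $\{\pm1\}$ with the
set of distinct eigenvalues, where outer automorphisms change the sign. The
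anti-invariant part is now the sum of $\gz_b$ and a rank one local system. The
latter depends only on the twisting, and not on $b$.
\end{proof}

\section{Calogero--Moser Higgs bundles}\label{sn:higgs}

\subsection{The Cherednik algebra}
For $v\in V$ let $p_v$ be the momentum function on $T^*A=A\times V^*$. Let $c$
be a variable. Inside $\cO_{T^*A}(*D)[c]\rtimes W$, viewed as a sheaf on $A/W$,
let $\cA$ be the subalgebra generated by $\cO_A[c]$, by $W$, and by the local
Dunkl elements
\begin{equation}\label{eq:dunkl}
y_v=p_v-c\sum_T\frac{\partial_vx_T}{x_T}\,s_T .
\end{equation}
It is graded, with $c$ and $p_v$ in degree one. Let $e=N^{-1}\sum_{w\in W}w$.
The algebra $e\cA e$ is commutative, as it embeds in the functions on $T^*X$.
By \ref{bb:cm}, $\cA/c\cA=\cO_{T^*A}\rtimes W$. Moreover $e\cA e$ has global
sections $H_1,\dots,H_n$, homogeneous of degrees $d_i$, which reduce to the
$P_i$ modulo $c$. These are the Calogero--Moser Hamiltonians.

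The ring $\IC[V^*]$ is free of rank $N$ over its invariants. Lifting a
homogeneous basis shows that $\cA e$ is locally free of rank $N$ over
$\cO_A[c,H_1,\dots,H_n]$. Specialising $c$ and setting $H=b$ therefore gives a
family of $W$-equivariant rank $N$ vector bundles $E_{c,b}$ on $A$,
parametrised by $\IC\times B$. Each is a module over the specialisation $\cA_c$.
The bundles $E_{0,b}$ are trivial, so all the $E_{c,b}$ have vanishing rational
Chern classes. On their fibres over $T$ the reflection $s_T$ has trace zero.

\subsection{The spectral varieties}\label{ssn:spectral}
Let $Y_{c,b}$ be the level set $H=b$ in $\mathrm{Spec}\,e\cA_ce$. These
projective schemes form a flat family, since their structure sheaves $eE_{c,b}$
are direct summands of the $E_{c,b}$. Each is finite of degree $N$ over $A/W$.
Over $X$ it is a subscheme of $T^*X$, and so carries the Liouville form $\al$.
The grading gives isomorphisms
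\begin{equation}\label{eq:scale}
Y_{c,b}\cong Y_{\tau c,\,\tau\cdot b}\qquad(\tau\in\IC^*).
\end{equation}

Let $U\subset\IC\times B$ be the open set of smooth fibres, and $U_c\subset B$
its slices. If $\xi\in V^*$ is regular then
$Y_{0,P(\xi)}=(A\times W\xi)/W\cong A$. Hence every $U_c$ is nonempty, by
\eqref{eq:scale}, and all fibres over $U$ are abelian varieties (without
origin).

Let $\IH_c$ be the variation $\HH^1(Y_{c,b},\IQ)$ on $U_c$. For $c=0$ its Hodge
structure is locally constant, its monodromy group is $W$, and $\IH_0^{1,0}$ is
the irreducible representation $V^*$.

For $c\neq0$ put $K=\IC(B)$, and let $b$ denote the generic point of $B$. By
\eqref{eq:scale}, the abelian variety $\Pic^0(Y_{c,\tau^{-1}\cdot b})$ over
$K(\!(\tau)\!)$ has good reduction, namely $\Pic^0(Y_{0,b})$. A decomposition of
$\IH_c$ would thus specialise to one of $\IH_0$. So $\IH_c$ is irreducible, and
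for the same reason it is not constant.

\subsection{Modules as Higgs bundles}
Away from $D$, an $\cA_c$-module is the same as an equivariant Higgs sheaf,
with $p_v$ acting by $\theta(v)$.

\begin{lem}\label{lem:module}
Let $E$ be an equivariant reflexive sheaf on $A$, with an equivariant Higgs
field $\theta$ on $A\setminus D$.

1) $E$ is an $\cA_c$-module if and only if, at the general point of each
hypertorus $T$, the field $\theta$ has a logarithmic pole with residue $c\,s_T$.

2) If so, and $E$ is locally free, then $\theta$ is logarithmic on $\widehat
A$. Each of its residues there is $c$ times an operator with real eigenvalues.
\end{lem}

\begin{proof}
Take linear coordinates $x_i$ and put $y_i=y_{\partial/\partial x_i}$. For a
local section $\sigma$, \eqref{eq:dunkl} reads
$$\theta\sigma=\sum_i(y_i\sigma)\,dx_i+c\sum_T(s_T\sigma)\,d\log x_T .$$
At a general point of $T$ this shows that the $y_i$ preserve $E$ exactly when
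the residue condition holds. By reflexivity they then preserve $E$ everywhere.

The forms $d\log x_T$ are logarithmic on $\widehat A$. At a boundary point over
$x\in A$ the residue is $c\sum m_Ts_T$ acting on $E_x$, where the $m_T$ are
integers and $T$ runs over the hypertori through $x$. The $s_T$ are
self-adjoint for any Hermitian form invariant under the stabiliser of $x$.
\end{proof}

Now let $c\ne0$, $b\in U_c$ and $\cL\in\Pic^0(Y_{c,b})$. Define
$$E(b,\cL)=\cA_ce\otimes_{e\cA_ce}\cL .$$
Locally over $A/W$ this is isomorphic to $E_{c,b}$. It is a deformation of
$E_{c,b}$, so it is a vector bundle with vanishing rational Chern classes. Also
$eE(b,\cL)=\cL$.

\begin{lem}\label{lem:stable}
The pullback $E$ of $E(b,\cL)$ to $\widehat A$ is a slope stable logarithmic
Higgs bundle, for any $W$-invariant polarisation.
\end{lem}

\begin{proof}
The generic fibre of $E$ is $\IC(A)\otimes_{\IC(A/W)}\IC(Y_{c,b})$. This is a
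product of fields permuted transitively by $W$, and saturated Higgs subsheaves
correspond to subsets of the factors. So no proper nonzero saturated Higgs
subsheaf is $W$-invariant. By uniqueness of the maximal destabilising subsheaf,
$E$ is semistable.

Let $F$ be a stable saturated Higgs subsheaf of slope zero. Its distinct
translates $F_1,\dots,F_k$ correspond to disjoint sets of factors. So
$\bigoplus F_i\to E$ is generically an isomorphism. Both sides have degree
zero, so it is an isomorphism in codimension one. At a general point of $T$ the
residue $c\,s_T$ preserves the fibre of each $F_i$, while $s_T$ permutes the
$F_i$. Since $c\ne0$, it follows that $s_TF=F$. The reflections generate $W$,
so $F=E$.
\end{proof}

\subsection{Simple example}\label{ssn:lame}
The construction also applies to $W=\{\pm1\}$ acting on an elliptic curve. Here
$y^2=p^2-c^2/x^2$ near each fixed point, and $H=p^2-4c^2\wp(2x)$. The curve
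$Y_{c,b}$ is smooth for all but three values of $b$ when $c\neq 0$. The
variety $X$ is a four-punctured sphere, and $M_W$ will be a Fricke cubic
surface.

\section{The nonabelian Hodge space}\label{sn:space}

Let $\gN$ be the moduli space of irreducible local systems on $\Si_0\cap X$
with the local monodromy prescribed in the introduction. It is hyperk\"ahler by
\ref{bb:curve}. In its Dolbeault structure it parametrises the stable
$W$-equivariant Higgs bundles on $\Si_1$ of rank $N$ and degree zero, such that
at each point of $\Si_1\cap T$ the residue is $c\,s_T$ and $s_T$ has trace
zero. Here $c\ne0$ is purely imaginary and is determined by $q$.

Fix this $c$, and write $Y_b=Y_{c,b}$. Since $\pi_1(\Si_0\cap X)$ surjects onto
$\pi_1(X)$, the space $\cZ$ is a closed subvariety of $\gN$ in the Betti
structure. Let $\cP\to U_c$ be the family of the abelian varieties
$\Pic^0(Y_b)$. It is irreducible of dimension $2n$.

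\begin{prop}\label{prop:r}
Restricting $E(b,\cL)$ to $\Si_1$ defines an injective map $r:\cP\to\gN$. It is
algebraic for the Dolbeault structure, and its image lies in $\cZ$.
\end{prop}

\begin{proof}
Give $E(b,\cL)$ the trivial parabolic structure on $\widehat A$. By Lemma
\ref{lem:stable} and \ref{bb:higher} it has an adapted pluriharmonic metric,
unique up to scale. The metric is therefore $W$-invariant, and descends to $X$.

The residues have purely imaginary eigenvalues by Lemma \ref{lem:module}. So
the associated local system on $X$ is semisimple. It is indecomposable because
the Higgs bundle is stable, and so it is irreducible. Its restriction to
$\Si_0\cap X$ is then a point of $\cZ$, whose Higgs bundle is the restriction
of $E(b,\cL)$.

This point determines the local system on $X$, hence the harmonic bundle, hence
$E(b,\cL)$. So it determines $\cL=eE(b,\cL)$ and its support $Y_b$. Finally $r$
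is algebraic because Poincar\'e bundles exist \'etale locally on $U_c$.
\end{proof}

Let $\kappa(c,b)$ be the characteristic polynomial of $E_{c,b}|_{\Si_1}$. The
map $(c,b)\mapsto(c,\kappa(c,b))$ is polynomial and weighted homogeneous. It
vanishes only at the origin, since for $c=0$ and $b=P(\xi)$ the eigenvalues are
the one-forms $w\xi|_{\Si_1}$. So it is a finite map. In particular, for our
fixed $c$, the map $\kappa$ from $B$ to the Hitchin base of $\gN$ is finite.

Let $S_b\subset Y_b$ be the preimage of $\Si_0$. By Bertini's theorem, for
general $b$ it is a smooth connected curve, birational to the spectral curve
over $\Si_0$. Let $\gN^\circ\subset\gN$ be the set of Higgs bundles with
integral spectral curve over $\Si_0$ and with characteristic polynomial outside
$\kappa(B\setminus U_c)$. It is open, and it meets $r(\cP)$.

\begin{prop}\label{prop:bound}
The set $\cZ\cap\gN^\circ$ lies in a countable union of Dolbeault constructible
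sets of dimension at most $2n$.
\end{prop}

\begin{proof}
Take a point of $\cZ\cap\gN^\circ$. By \ref{bb:higher} the local system has a
tame harmonic metric on $X$, restricting to the one on $\Si_0\cap X$. Prolong
its Higgs bundle across the general points of the branch divisor, pass to $A$,
and take the reflexive hull. This gives an equivariant reflexive Higgs sheaf
$E$. Its residue along $T$ may be computed on a general transverse curve, so it
is $c\,s_T$. By Lemma \ref{lem:module}, $E$ is an $\cA_c$-module.

Thus $eE$ is a coherent sheaf on $\mathrm{Spec}\,e\cA_ce$, reflexive of rank
$N$ over $A/W$. Its support is finite over $A/W$, hence complete. As the
spectral curve is integral, the support is irreducible of degree $N$. The
functions $H_i$ are therefore constant on it, so it lies in some $Y_b$.

The scheme $Y_b$ also has degree $N$. So the characteristic polynomial is
$\kappa(b)$, and therefore $b\in U_c$. Hence $eE$ is a rank one reflexive sheaf
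on the smooth variety $Y_b$, that is, a line bundle.

The point of $\gN$ is determined by the Higgs bundle $eE|_{\Si_0}$, since its
parabolic flags are eigenspaces of the residues. So $\cZ\cap\gN^\circ$ is
covered by the images of components of the relative Picard scheme of the $Y_b$
over $U_c$. There are countably many of these, each of dimension at most $2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}, except for non-isotriviality]
By Proposition \ref{prop:bound}, each component of the Betti variety $\cZ$
meeting $\gN^\circ$ has complex dimension at most $2n$. The subset $r(\cP)$ has
real dimension $4n$. So some smooth open piece of $r(\cP)$ is open in the
smooth locus of a $2n$-dimensional component $Z_1$ of $\cZ$.

Let $Z_2$ be the closure of $r(\cP)$ in the Dolbeault structure. Both $Z_1$ and
$Z_2$ are closed real analytic subsets of $\gN$. Their smooth loci are
connected and share an open set. By the identity principle each smooth locus
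lies in the other set, so $Z_1=Z_2$.

A complex variety is smooth wherever it is a real analytic submanifold, so the
two smooth loci coincide. Call this manifold $M_W$. It is a complex submanifold
of $\gN$ for two anticommuting complex structures, so it is hyperk\"ahler.

The injective map $r$ is birational onto $Z_2$, so the $b_i$ are rational
functions on $M_W$. They are integral over the Hitchin Hamiltonians of $\gN$,
since $\kappa$ is finite. Hence they are regular, and define a map $M_W\to B$.

Over a dense open subset of $\kappa(B)$ the map $r$ is proper, and it is also
an immersion. Indeed $\kappa$ is generically an immersion, and
$\HH^1(Y_b,\cO)$ injects into $\HH^1(S_b,\cO)$, which injects into the
self-extensions of the spectral sheaf. So over this subset $r$ is a closed
embedding, and the generic fibres of $M_W\to B$ are the abelian varieties
$\Pic^0(Y_b)$. They are Lagrangian, because they have dimension $n$ and lie in
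Hitchin fibres of $\gN$.
\end{proof}

Thus the variation $\IH$ of $M_W$ is isomorphic to $\IH_c$, and
\S\ref{ssn:simple} applies to any Lax representation of $M_W$.

\begin{rmk}
The third algebraic structure arises in the usual way. On a normal crossing
compactification of $X$, the eigenvalues of all local monodromies take only
countably many values on $r(\cP)$, by the formula for the residues in the proof
of Lemma \ref{lem:module}. So they are constant on $Z_1$. Deligne's extension
then identifies $Z_1$ with a component of a moduli space of logarithmic
connections \cite{Ni}.
\end{rmk}

\section{Area growth and the exceptional groups}\label{sn:area}

\subsection{An upper bound}
Fix any $c$ and a line $b(t)=b_0+tv$ in $B$. Let $\lambda_1,\dots,\lambda_N$ be
the eigenvalues of the Higgs field of $E_{c,b(t)}$ on $\Si_1$. They are
multivalued one-forms depending on $t$.

\begin{lem}\label{lem:area}
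There is a constant $k$ such that for all $R$
$$\int_{|t|\le R}\int_{\Si_1}\sum_i|\partial_t\lambda_i|^2\ \le\
k\Bigl(1+\sup_{|t|\le R}|b(t)|\Bigr)^2 .$$
\end{lem}

\begin{proof}
Cover $\Si_1$ by finitely many small coordinate discs, and write
$\lambda_i=u_i\,dz$. On a disc centred at a point of $D$ the Higgs field is
$(c\,s/z+O(1))\,dz$, where $s$ is a constant matrix with $s^2=1$. As $s$ is
diagonalisable, each $u_i$ lies within $O(1)$ of $\pm c/z$. On the other discs
$u_i=O(1)$. These bounds are uniform for $|c|+|b|\le1$. By homogeneity, for our
fixed $c$ and all $b$ they hold with $O(1+|b|)$ in place of $O(1)$.

So for fixed $z$ and $|t|\le R$, all the $u_i$ lie in two discs of radius
$O(1+\sup|b(t)|)$. The characteristic polynomial has degree at most $N$ in $t$.
Hence, apart from branches constant in $t$, each value is taken by at most
$N^2$ pairs $(t,i)$. The integral of $\sum|\partial_tu_i|^2$ over $|t|\le R$ is
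the area swept out, counted with multiplicity. So it is at most $N^2$ times the
area of the two discs. Now integrate over $z$.
\end{proof}

In particular $\partial_v\al$ is square integrable on $S_b$ for general $b$,
and hence holomorphic. The symplectic form of $M_W$ is restricted from $\gN$.
So by \eqref{eq:serre}, up to a constant factor,
\begin{equation}\label{eq:phi}
\varphi(v)(\eta)=\int_{S_b}\partial_v\al\wedge\eta,\qquad
\eta\in\HH^{0,1}(Y_b).
\end{equation}
Polarise $Y_b$ by restricting forms to $S_b$. Then $\|v\|$ is bounded by a
constant times the $L^2$ norm of $\partial_v\al$ on $S_b$.

Take a general line on which only the last coordinate $b_n$ varies. Then
$|b(t)|=O(|t|^{1/d_n})$ for large $t$, and Lemma \ref{lem:area} gives
\begin{equation}\label{eq:upper}
\int_{|t|\le R}\|\partial_t\|^2=O(R^{2/d_n})\qquad(R\to\infty).
\end{equation}

\subsection{A lower bound}

\begin{prop}\label{prop:cox}
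If $M_W$ has a Lax representation with simple group $G$ of Coxeter number $h$,
then $h\ge d_n$.
\end{prop}

\begin{proof}
Restrict the Lax representation to the line in \eqref{eq:upper}. Write its
$\gt$-valued eigenvalue form as $u(z,t)\,dz$ in a local coordinate $z$ on
$\Si$. By Proposition \ref{prop:ab}, $\|\partial_t\|^2$ is uniformly equivalent
to $\int_\Si|\partial_tu\,dz|^2$, for an invariant Hermitian norm on $\gt$.

The twisting does not depend on $t$. So for fixed general $z$, the basic
invariants of $G$ evaluated on $u(z,t)$ are rational functions of $t$. They are
not all constant, because $\varphi$ is injective. Hence one of them has a pole
at some $t_0\in\IP^1$. The degrees of $G$ are at most $h$, so the Puiseux
expansion of $u(z,t)$ at $t_0$ has a pole of order at least $1/h$.

Put $a(z,R)=\int_{|t|\le R}|\partial_tu|^2$. If $t_0$ is finite then
$a(z,R)=\infty$ for large $R$. If $t_0=\infty$ then $a(z,R)$ grows at least
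like $R^{2/h}$. In both cases $\liminf R^{-2/h}a(z,R)>0$. By Fubini's theorem
and Fatou's lemma,
$$\liminf_{R\to\infty}\ R^{-2/h}\int_{|t|\le R}\|\partial_t\|^2>0 .$$
Comparing with \eqref{eq:upper} gives $h\ge d_n$.
\end{proof}

\subsection{}
In the example of \S\ref{ssn:lame} one has $d_1=2$. The Lax representation on
the four-punctured sphere has type $A_1$, so $h=2$ and the bound is attained.

\section{Prym varieties and the classical groups}\label{sn:prym}

Call a family of curves with involution, over a dense open subset of $B$, a
\emph{Prym model} of a variation of Hodge structure if $\HH^1(C_b)^-$ is the
sum of that variation and a constant Hodge structure.

\begin{thm}\label{thm:prym}
For $c\ne0$ the variation $\IH_c$ has no Prym model.
\end{thm}

\subsection{Passing to infinity}

\begin{lem}\label{lem:limit}
If $\IH_c$ has a Prym model then so does $\IH_0$.
\end{lem}

\begin{proof}
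Pull the model back to the point $\tau^{-1}\cdot b$ over $K(\!(\tau)\!)$, as in
\S\ref{ssn:spectral}. Mark an $\iota$-invariant set of points to make the curve
stable. Every finite extension of $K(\!(\tau)\!)$ lies in some
$K'(\!(\tau^{1/m})\!)$ with $K'/K$ finite Galois. Stable models are unique, so
by Galois descent the curve has a stable model with involution over some
$K[[\tau^{1/m}]]$.

The Prym variety of the generic fibre is isogenous to the product of
$\Pic^0(Y_{c,\tau^{-1}\cdot b})$ and a constant abelian variety. So it has good
reduction, isogenous over $K$ to the product of $\Pic^0(Y_{0,b})$ and the same
constant factor. This reduction is the anti-invariant part of the Jacobian of
the special fibre. The normalisation of the special fibre is therefore a Prym
model of $\IH_0$.
\end{proof}

For the rest of this section, suppose that $\IH_0$ has a Prym model. Choose one
with $\dim\HH^1(C)$ minimal, where $C$ is a general fibre. The Hodge structure
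on $\HH^1(C)^-$ is locally constant, and the monodromy acts on it through $W$.
Moreover
$$\HH^0(C,\Omega^1)^-=V^*\oplus\IC^k$$
with $W$ acting trivially on $\IC^k$. Put $g=n+k\ge6$.

\begin{lem}
The quotient $Q=C/\iota$ is connected.
\end{lem}

\begin{proof}
The space $\HH^0(C,\Omega^1)^-$ is a direct sum over the components of $Q$, and
$W$ permutes the nonzero summands. The representation $V^*$ occurs once, so it
lies in the span of a single orbit of summands. By minimality the corresponding
components make up all of $Q$.

Suppose there are $m>1$ of them. Then some reflection $s$ exchanges two
summands. Since $s-1$ has rank one, the summands are lines, and each reflection
acts on the set of lines trivially or by a transposition. So $W$ is an
extension of the symmetric group $S_m$ by an abelian group. This is impossible,
as $W$ has a non-abelian composition factor which is not alternating.
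\end{proof}

Let $\gamma$ be the genus of $Q$. Let $\Delta$ be the branch divisor of $C\to
Q$, of degree $2\delta$, and let $\eta$ be the line bundle with
$\eta^2=\cO(\Delta)$ defining the cover. Put $L=K_Q\otimes\eta$. Then
$\HH^0(Q,L)=\HH^0(C,\Omega^1)^-$. Whether or not $C$ is connected,
\begin{equation}\label{eq:deg}
\deg L\le2g,\qquad\gamma\le g+1 .
\end{equation}

\subsection{At most three moduli}

\begin{prop}\label{prop:three}
The image of the family in the moduli space of pairs $(C,\iota)$ has dimension
at most three.
\end{prop}

\begin{proof}
If $C$ is disconnected then $\HH^1(C)^-=\HH^1(Q)$, and $Q$ is constant by
Torelli's theorem. So assume $C$ is connected. Then
$$g=\gamma-1+\delta,\qquad\deg L=2g-\delta,\qquad h^0(L^2)=\deg L+g .$$
The deformations of $(C,\iota)$ are dual to $\HH^0(L^2)$. The codifferential of
the period map of $\HH^1(C)^-$ is the multiplication
$\mu:\mathrm{Sym}^2\HH^0(L)\to\HH^0(L^2)$. Since the periods are constant, it
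suffices to show that $\mu$ has corank at most three.

Let $Z$ be the base divisor of $L$, of degree $\beta$. Riemann--Roch gives
$h^0(\cO(Z)\otimes\eta^{-1})=\beta$. This line bundle is special of degree
$\beta-\delta$, so $\beta\le2$ by Clifford's theorem.

Let $d$ be the degree of the image of $Q\to\IP^{g-1}$. Then $d\ge g-1$, so the
map has degree one or two onto its image, by \eqref{eq:deg}. If it has degree
one then $d=\deg L-\beta$. In that case \ref{bb:cast} gives
$$\operatorname{corank}\mu\ \le\ \deg L-\min(d,2g-3)\ \le\ \max(\beta,3)=3 .$$

It remains to exclude degree two. Let $j$ be the covering involution of $Q$.
Then $\beta+\delta=2(g-d)$ is $0$ or $2$. Hence $\gamma\ge g-1\ge5$, and $Q/j$
has genus at most one.

We claim that the divisor $2Z-\Delta$ is $j$-invariant. This is clear if
$\beta+\delta=0$. Otherwise $d=g-1$, and $Q$ is hyperelliptic with pencil $f$.
From $L^2=K_Q^2(\Delta)$ we get $2Z-\Delta\sim(2-2\delta)f$. Adding
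$\Delta+j\Delta\sim2\delta f$ gives $2Z+j\Delta\sim2f$. Every divisor in $|2f|$
is $j$-invariant, and so is $\Delta+j\Delta$. The claim follows.

Let $\sigma$ be a nonzero anti-invariant form on $C$. Then $\sigma^2$ is a
meromorphic quadratic differential on $Q$, whose square root defines $C$. Its
divisor is the sum of $2Z-\Delta$ and a divisor pulled back from $Q/j$. So
$j^*\sigma^2=\pm\sigma^2$. Hence $j$ lifts to $C$, and each lift multiplies
$\sigma$ by a constant. Ratios of anti-invariant forms are $j$-invariant, so
each lift acts on $\HH^0(L)$ by a scalar.

The involution $j$ has at least $2\gamma-2\ge8$ fixed points, whereas
$\deg\Delta\le4$. So $j$ fixes a point outside $\Delta$, and it follows that
its two lifts are involutions. Exactly one of them, $\tilde\jmath$, acts
trivially on $\HH^0(L)$. Being canonical, it is defined over the whole family.
Then $C/\tilde\jmath$ is a Prym model of $\IH_0$ of smaller genus,
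contradicting minimality.
\end{proof}

\subsection{At least four moduli}

\begin{proof}[Proof of Theorem \ref{thm:prym}]
Pull the minimal model back to an open subset of $V^*$. There the lattice
$\Lambda=\HH^1(C,\IZ)^-$ is a constant local system. We obtain a
$W$-equivariant rational map from $V^*$ to the moduli space of pairs
$(C,\iota)$ with a trivialisation of $\Lambda/3\Lambda$. Let $F$ be a smooth
projective $W$-equivariant model of its image. By Proposition \ref{prop:three},
$\dim F\le3$.

Let $W_0\subset W$ be the kernel of the action on $F$. We claim that $W_0$ is
central. Each $w\in W_0$ acts on $\Lambda/3\Lambda$ in the same way as some
automorphism of the general pair $(C,\iota)$. Both preserve the polarised Hodge
structure, so by Serre's lemma they agree on $\Lambda$.

Let $\Gamma$ be the finite group of automorphisms of $(C,\iota)$ that act on
$\Lambda$ through $W_0$, and let $\overline\Gamma$ be its image in
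$\mathrm{Aut}(Q)$. If $W_0$ is not central, then $\overline\Gamma$ has a simple
composition factor of order at least $25920$. There are two cases.

If $k\le1$ then $\gamma\le10$, by \eqref{eq:deg}. For $\gamma\ge2$ this
contradicts Hurwitz's bound $84(\gamma-1)$. For $\gamma\le1$, finite groups of
automorphisms are solvable or isomorphic to $A_5$.

If $k\ge2$ then the invariant forms $\IC^k$ define a nondegenerate
$\overline\Gamma$-invariant map $Q\to\IP^{k-1}$. So
$$|\overline\Gamma|\,(k-1)\le\deg L\le2(8+k),$$
and $|\overline\Gamma|\le20$, again a contradiction.

Hence $W_0$ is central, and the subgroup $\Theta$ of \S\ref{sn:data} acts on
$F$ through a faithful quotient of rank at least four. Now $\Theta$ fixes
$0\in V^*$, so it fixes a point of $F$ by \ref{bb:fix}. The quotient acts
faithfully on the tangent space at that point. Therefore $\dim F\ge4$, which is
a contradiction. So $\IH_0$ has no Prym model, and Lemma \ref{lem:limit}
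completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \S\ref{ssn:simple} we may replace $G$ by one of its simple factors.
Proposition \ref{prop:cox} gives $h\ge d_n\ge12$, which in particular excludes
$D_4$. If $G$ were classical, Lemma \ref{lem:classical} would give a Prym model
of $\IH_c$, contradicting Theorem \ref{thm:prym}.
\end{proof}

\section{Variation of the fibres}\label{sn:vary}

The form $\al$ is closed on $Y_b$, because the $H_i$ Poisson commute. So
$\partial_v\al$ is a closed rational one-form on $Y_b$. If a closed form has a
pole along a divisor, then so does its restriction to a general transverse
curve. By Lemma \ref{lem:area} its restrictions to the curves $S_b$ are
holomorphic. Hence $\partial_v\al$ is a holomorphic one-form on $Y_b$.

\begin{rmk}\label{rmk:CM}
For the Calogero--Moser system itself, with its symplectic form $d\al$, the map
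$\varphi$ is $v\mapsto\partial_v\al$. By \eqref{eq:phi}, the polarisation of
$Y_b$ identifies its data $(\IH,\varphi)$ with those of $M_W$. So Theorem
\ref{thm:main} applies to it as well, and by scaling it does so for every
$c\neq0$.
\end{rmk}

The next result completes the proof of Theorem \ref{thm:exist}.

\begin{prop}
For $c\ne0$ the family $Y_{c,b}$, $b\in U_c$, is not isotrivial.
\end{prop}

\begin{proof}
Suppose it is. By \eqref{eq:scale} and continuity, the Hodge structure on
$\HH^1(Y_{c,b})$ is then locally constant on all of $U$.

Fix a general $\xi\in V^*$, put $b=P(\xi)$, and let $c$ be small. Over any
compact subset of $A\setminus D$, one sheet of $Y_{c,b}$ is the graph of a
one-form
$$\al=\xi+c\,\al_1+c^2\al_2+\cdots .$$
Here $\al_2$ is homogeneous of degree $-1$ in $\xi$.

We compute the pole of $\al_2$ at a general point of a hypertorus. Let $s$ be
its reflection and $x$ a linear equation for it, and let $\partial_x$ point
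along the $(-1)$-eigenline of $s$. For general $v\in V$ and $c=0$, the operator
$\theta(v)$ has the distinct constant eigenvalues $(w\xi)(v)$. The only pole of
$\theta(v)$ is $c\,v(x)s/x$. At $c=0$, $s$ exchanges the eigenlines of $\xi$
and $s\xi$. Second order perturbation theory gives
$$\al_2(v)=\frac{v(x)^2}{x^2\,(\xi-s\xi)(v)}+O(1/x),\qquad\text{so}\qquad
\al_2=\frac{dx}{2\,\xi(\partial_x)\,x^2}+O(1/x).$$

Differentiate $\al$ along the Euler vector field in $\xi$. The result is a
holomorphic form on $Y_{c,b}$, in which the coefficient of $c^2$ is $-\al_2$.
Its periods may be computed on loops in $A\setminus D$. As the Hodge structure
is constant, $\al_2$ has the same periods as some holomorphic form on $A$.

So on $\Si_1$ the form $\al_2$ is a differential of the second kind whose cup
product with $\xi$ vanishes. By the reciprocity law,
$$\sum_{z\in\Si_1\cap D}\operatorname{Res}_z\Bigl(\al_2\int\xi\Bigr)=0 .$$
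But $\Si_1$ is $W$-invariant and transverse to $D$, so its tangent at each such
point $z$ is $\partial_x$. Hence every residue in this sum equals $1/2$. The
sum is not empty, so this is a contradiction.
\end{proof}

\appendix
\section{Quoted results}\label{sn:apx}

\subsection{Cherednik algebras}\label{bb:cm}
Filter the algebra $\cA_1$ by degree in the momenta. Its associated graded is
$\cO_{T^*A}\rtimes W$ \cite{Et}. The spherical subalgebra $e\cA_1e$ has Poisson
commuting global sections with leading terms $P_1,\dots,P_n$
\cite[\S3.2 and \S6]{EFMV}; see also \cite[\S2]{ACL}, where the normalisation
is that of \eqref{eq:dunkl}. The algebra $\cA$ is the Rees algebra of $\cA_1$,
and the $H_i$ are the homogenisations of these sections.

\subsection{Harmonic bundles on curves}\label{bb:curve}
The irreducible local systems on a punctured curve with fixed semisimple local
monodromy form a hyperk\"ahler manifold. In another complex structure it is a
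moduli variety of stable parabolic Higgs bundles of degree zero, with fixed
weights and semisimple residues \cite{Si,BB}. In the conventions of \cite{Si},
a parabolic weight $a$ and a purely imaginary residue $i\rho$ correspond to the
monodromy eigenvalue $\exp(-2\pi ia+4\pi\rho)$.

Equivariant Higgs bundles on $\Si_1$ with residues $c\,s_T$ are the same as
parabolic Higgs bundles on $\Si_0$ with weights $0,\frac12$ and residues
$\frac c2,-\frac c2$. So $q=\exp(2\pi\operatorname{Im}c)$.

\subsection{Harmonic bundles in higher dimension}\label{bb:higher}
These results are due to Mochizuki.

1) Consider a smooth projective variety with a simple normal crossing divisor.
A slope stable parabolic logarithmic Higgs bundle with vanishing parabolic
Chern numbers has an adapted pluriharmonic metric, unique up to scale
\cite{M1}.

2) A local system on a smooth quasi-projective variety is semisimple if and
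only if it has a tame pluriharmonic metric whose Higgs residues have purely
imaginary eigenvalues. The metric is unique up to flat automorphisms, and such
metrics restrict to such metrics on smooth subvarieties \cite{M2}.

3) A tame harmonic bundle prolongs to an algebraic parabolic Higgs bundle. At
smooth points of the boundary, prolongation commutes with restriction to
transverse curves \cite{M2,M1}.

\subsection{Castelnuovo's bound}\label{bb:cast}
Let $Q'\subset\IP^{g-1}$ be an integral nondegenerate curve of degree $d$. Then
the quadratic forms restrict to a space of dimension at least
$g+\min(d,2g-3)$ on $Q'$ \cite[Ch.~III \S2]{ACGH}.

\subsection{Fixed points}\label{bb:fix}
Let a finite abelian group act on complex varieties $F'$ and $F$, with $F$
complete, and let $F'\dashrightarrow F$ be an equivariant rational map. If the
group fixes a smooth point of $F'$, then it fixes a point of $F$
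\cite[Prop.~A.2]{RY}.

\end{document}
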